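\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\Orb}{\mathcal O}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Noetherian idealisers in skew group rings]{Noetherian idealisers in skew group rings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finitely generated abelian group $G$ act on a commutative noetherian domain $C$, and let $I\lhd C$ be prime. Reynolds determined when the idealiser of $IB$ in $B=C\# G$ is right noetherian and when it is left noetherian. We give a short, elementary proof of both criteria, for an arbitrary stabiliser of $I$. Graded one-sided ideals are treated as families of ideals of $C$, and a single Koszul complex replaces the singular stratification of $\spec C$. No hypothesis on the singular locus is needed.
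\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $C$ be a commutative noetherian domain with an action of a group $G$, let $B=C\# G$ be the skew group ring, and let $I$ be a prime ideal of $C$. The \emph{idealiser} of the right ideal $IB$ is the ring
$$\II_B(IB)=\{b\in B\mid bIB\subseteq IB\}.$$
It can be noetherian on one side only, and whether it is noetherian on either side depends on how $G$ moves $V(I)$ inside $\spec C$.

Chain conditions for idealisers were investigated by Robson \cite{Rob} and Stafford \cite{Sta}. Rogalski \cite[Propositions 2.1 and 2.2]{Rog} gave general criteria in terms of $\Hom$ and $\Tor$ over the ambient ring, and Sierra \cite{Sie} turned these into geometric conditions for twisted homogeneous coordinate rings. The case of skew group rings of finitely generated abelian groups was settled by Reynolds \cite{Rey}. Our purpose is to give a simpler proof of her theorems.

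We need two definitions, the first of which comes from \cite{Sie}. Throughout, ``almost all'' means ``all but finitely many''.

\begin{definition}
Let $\{I_\lambda\}_{\lambda\in\Lambda}$ be ideals of $C$. The family $\{V(I_\lambda)\}_{\lambda\in\Lambda}$ is \emph{critically transverse} if, for each ideal $J\lhd C$, almost all $\lambda$ satisfy
$$\Tor_j^C(C/I_\lambda,C/J)=0\quad\text{for every } j\geq 1.$$
\end{definition}

\begin{definition}
A \emph{complement} to a subgroup $K$ of a finitely generated abelian group $G$ is a subgroup $H$ such that $H\cap K$ is trivial and $[G:HK]<\infty$.
\end{definition}

To obtain a complement, lift a basis of a free abelian subgroup of finite index in $G/K$. The results we prove are the following; they are Theorems 4.6, 4.7 and 4.13 of \cite{Rey}.

\begin{theorem}[Theorem \ref{right}]\label{T1}
Suppose that a finitely generated abelian group $G$ acts on a commutative noetherian domain $C$, and put $B=C\# G$. Let $I\lhd C$ be a prime with stabiliser $K$, and let $H$ be any complement to $K$. The following are equivalent:
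\begin{enumerate}
\item each $p\in V(I)$ satisfies $p^h\in V(I)$ for only finitely many $h\in H$;
\item $\II_B(IB)$ is right noetherian.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorems \ref{left} and \ref{final}]\label{T2}
Under the hypotheses of Theorem \ref{T1}, the following are equivalent:
\begin{enumerate}
\item $\{V(I^h)\}_{h\in H}$ is critically transverse;
\item for each prime $P\lhd C$, we have $\Tor_1^C(C/I^h,C/P)=0$ for almost all $h\in H$;
\item $\II_B(IB)$ is left noetherian.
\end{enumerate}
\end{theorem}

Since $H$ is arbitrary, each condition holds for one complement exactly when it holds for all of them. When $K$ is trivial we may take $H=G$, which gives \cite[Theorems 1.4 and 1.5]{Rey}.

The proof in \cite{Rey} develops graded versions of the criteria of Stafford and Rogalski, and then analyses the resulting $\Hom$ and $\Tor$ modules over $(C/I)\# K$. We instead write a graded one-sided ideal of the idealiser as a family of ideals of $C$ indexed by the orbit of $I$. Under the relevant hypothesis, one ideal of $C$ determines almost all members of the family, and the chain condition follows at once. The underlying idea, to compare a one-sided ideal with its product with $IB$, is that of \cite[Lemma 1.1]{Sta} and \cite{Rog}, and related degree-by-degree calculations occur in \cite{Sie,Rey}. Carried out in $C$, it requires no general idealiser criteria and no homological algebra over $B$.

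The second simplification concerns the passage from $\Tor_1$ to critical transversality. Following Sierra, Reynolds uses the singular stratification of $\spec C$ and a lemma of Hochster \cite[Lemma 5.3]{Sie} to show that $C/I$ has finite projective dimension when $H$ is infinite; see \cite[Lemma 4.10]{Rey}. We replace this by dimension shifting along a Koszul complex. There is also a gain in scope. The stratification is set up in \cite{Rey} for affine varieties, and over a general noetherian domain the projective dimension can be infinite (Example \ref{cusps}). The argument given here applies to every $C$ allowed in Theorem \ref{T2}.

Section \ref{prelim} contains the reduction to graded ideals, and Section \ref{families} describes those ideals. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{abelian}; only textbook commutative algebra is quoted in their proof. The last two sections give the example just mentioned and an extension to polycyclic-by-finite groups.

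\section{Preliminaries}\label{prelim}
Groups are written multiplicatively, with identity $e$. We call a graded ring \emph{right graded-noetherian} if its graded right ideals satisfy the ascending chain condition or, equivalently, are finitely generated.

The next result is a special case of a theorem of Chin and Quinn \cite{CQ}. It is proved in \cite[Proposition 2.1]{Rey} by Bj\"ork's method of homogenisation and an induction on the rank of $G$. We homogenise in all directions at once, after repeating Sarges's proof \cite{Sar} of the Hilbert basis theorem with homogeneous elements.

\begin{proposition}\label{graded}
A right (left) graded-noetherian ring $A$, graded by a finitely generated abelian group $G$, is right (left) noetherian.
\end{proposition}

\begin{proof}
By symmetry we work on the right. Grade $A[t]$ by giving the central indeterminate $t$ any degree in $G$. We claim that $A[t]$ is right graded-noetherian. If a graded right ideal $L$ is not finitely generated, choose successively $G$-homogeneous elements $f_n\in L\setminus\sum_{i<n}f_iA[t]$ of least possible $t$-degree $d_n$. Then $d_1\leq d_2\leq\cdots$, and the leading coefficient $a_n$ of $f_n$ is homogeneous. Hence $a_n=\sum_{i<n}a_ib_i$ for some $n$, where we may take $b_i\in A$ homogeneous of degree $\deg(a_i)^{-1}\deg(a_n)$. The element $f_n-\sum_{i<n}f_ib_it^{d_n-d_i}$ is $G$-homogeneous, lies in $L\setminus\sum_{i<n}f_iA[t]$, and has $t$-degree less than $d_n$. This contradiction proves the claim.

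Now let $g_1,\dots,g_m$ generate $G$ as a monoid, and put $A'=A[t_1,\dots,t_m]$ with $\deg t_i=g_i$. Let $\varphi\colon A'\to A$ be evaluation at $t_1=\dots=t_m=1$. Every homogeneous element of $A$ can be moved to degree $e$ by multiplying by a monomial, so $\varphi(A'_e)=A$. Thus any right ideal $L$ of $A$ is the image of the right ideal of $A'$ generated by $A'_e\cap\varphi^{-1}(L)$. The latter is graded, and so is finitely generated by the claim.
\end{proof}

We use the following standard facts about a commutative noetherian ring $C$ and a finitely generated $C$-module $N$; see \cite[Chapters 3, 6 and 17]{Eis}. From now on $\Tor$ means $\Tor^C$.
\begin{enumerate}
\item[(F1)] $N$ has finitely many associated primes, and the annihilator of any non-zero element of $N$ lies in one of them.
\item[(F2)] $N$ has a \emph{prime filtration}, that is, a finite filtration with factors $C/P_i$ for primes $P_i$. By the long exact sequence, if $\Tor_j(M,C/P_i)=0$ for all $i$, then $\Tor_j(M,N)=0$.
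\item[(F3)] $\Tor_1(C/Q,C/J)\cong(Q\cap J)/QJ$ for all ideals $Q,J\lhd C$.
\item[(F4)] The Koszul complex on $r$ generators of an ideal $P$ is a complex $0\to F_r\to\dots\to F_0\to0$ of finitely generated free modules, with $H_0(F)=C/P$ and $P\cdot H_q(F)=0$ for all $q$.
\end{enumerate}

\section{Idealisers in skew group rings}\label{families}
In this section we translate the chain conditions on the idealiser into statements about ideals of $C$.

\begin{notation}\label{Not}
Let $C$, $G$, $B$, $I$, $K$ and $H$ be as in Theorem \ref{T1}. Thus $B=\bigoplus_{g\in G}Cg$ with $gc=c^gg$, so that $(c^h)^g=c^{gh}$. Put $R=\II_B(IB)$, and let
$$\Orb=\{I^g\mid g\in G\}$$
be the set of distinct translates of $I$. Note that $I^g=I^h$ if and only if $gK=hK$.
\end{notation}

We first recall the form of $R$ (cf.\ \cite[Lemma 3.4 and Proposition 4.3]{Rey}). An element $\sum c_gg$ lies in $R$ precisely when $c_gI^g\subseteq I$ for all $g$. As $I$ is prime, this says that $c_g\in I$ or $I^g\subseteq I$. In the second case the chain $I\subseteq I^{g^{-1}}\subseteq I^{g^{-2}}\subseteq\cdots$ stabilises, which forces $g\in K$. Hence
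\begin{equation}\label{shape}
R=\bigoplus_{k\in K}Ck\ \oplus\ \bigoplus_{g\notin K}Ig.
\end{equation}

\begin{definition}
Let $(L_Q)_{Q\in\Orb}$ be a family of ideals of $C$. We call it a \emph{right family} if
$$QL_Q\subseteq L_{Q'}\ \text{ for all }Q,Q'\in\Orb,\qquad\text{and}\qquad L_Q\subseteq I\ \text{ for }Q\neq I.$$
We call it a \emph{left family} if
$$Q'L_Q\subseteq L_{Q'}\ \text{ for all }Q,Q'\in\Orb,\qquad\text{and}\qquad L_Q\subseteq Q\ \text{ for }Q\neq I.$$
Families are ordered by inclusion in each coordinate.
\end{definition}

\begin{lemma}\label{dictionary}
Assume Notation \ref{Not}. The ring $R$ is right (left) noetherian if and only if the right (left) families satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
By Proposition \ref{graded}, it is enough to identify the poset of graded right (left) ideals of $R$ with the poset of right (left) families. By \eqref{shape}, $R$ is generated as a ring by $C$, $K$ and the sets $Ig$ for $g\in G$.

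Write a graded right $C$-submodule of $B$ as $L=\bigoplus_gL_gg$, with $L_g\lhd C$. It is stable under right multiplication by $K$ exactly when $L_{gk}=L_g$ for all $g\in G$ and $k\in K$, that is, when $L_g$ depends only on $Q=I^g$. Since
$$(L_gg)(Ig^{-1}h)=I^gL_g\,h,$$
it is stable under the remaining generators exactly when $I^gL_g\subseteq L_h$ for all $g,h\in G$. Finally, $L\subseteq R$ means that $L_g\subseteq I$ for $g\notin K$. These are the conditions for a right family.

Write a graded left $C$-submodule of $B$ as $L=\bigoplus_gg^{-1}L_g$, with $L_g\lhd C$. Stability under left multiplication by $K$ again means $L_{gk}=L_g$. Since
$$(Ih^{-1}g)(g^{-1}L_g)=h^{-1}I^hL_g\qquad\text{and}\qquad Ig^{-1}=g^{-1}I^g,$$
the other two requirements are that $I^hL_g\subseteq L_h$ for all $g,h\in G$, and $L_g\subseteq I^g$ for $g\notin K$. These are the conditions for a left family.
\end{proof}

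\section{Noetherianity for abelian groups}\label{abelian}
The next lemma lets us pass between the orbit $\Orb$ and the complement $H$.

\begin{lemma}\label{complement}
Assume Notation \ref{Not}, and let $\sim$ be a relation on $\spec C$ such that $Q\sim P$ implies $Q^g\sim P^g$ for all $g\in G$. The following are equivalent:
\begin{enumerate}
\item for each prime $P$, only finitely many $h\in H$ satisfy $I^h\sim P$;
\item for each prime $P$, only finitely many $Q\in\Orb$ satisfy $Q\sim P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h\mapsto I^h$ is injective on $H$, so (2) implies (1). Conversely, write $G=\bigcup_{i=1}^ma_iHK$. Every member of $\Orb$ has the form $I^{a_ih}$ with $h\in H$, and $I^{a_ih}\sim P$ implies $I^h\sim P^{a_i^{-1}}$. Apply (1) to the $m$ primes $P^{a_i^{-1}}$.
\end{proof}

\subsection{Right noetherianity}

\begin{theorem}\label{right}
Assume Notation \ref{Not}. The following are equivalent:
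\begin{enumerate}
\item each $p\in V(I)$ satisfies $p^h\in V(I)$ for only finitely many $h\in H$;
\item each prime of $C$ contains only finitely many members of $\Orb$;
\item $R$ is right noetherian.
\end{enumerate}
In (1) it makes no difference whether $p$ ranges over all points or only closed points.
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. Replacing $h$ by $h^{-1}$, condition (1) says that each $p\in V(I)$ contains $I^h$ for only finitely many $h\in H$. It suffices to test this on maximal ideals, since every prime lies in one. A prime containing some $I^h$ is an $H$-translate of a point of $V(I)$, so it is equivalent to impose the condition on all primes. Now apply Lemma \ref{complement} to the relation $Q\subseteq P$.

$(2)\Rightarrow(3)$. Given a right family $(L_Q)$, put $J=\sum_{Q}QL_Q$. Then
$$QL_Q\subseteq J\subseteq L_Q\qquad\text{for all }Q\in\Orb.$$
If $L_Q\neq J$, then $Q$ annihilates a non-zero element of $C/J$, and so lies in an associated prime of $C/J$. By (F1) and (2), it follows that $L_Q=J$ for all $Q$ outside a finite set \emph{which depends only on $J$}.

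Along an ascending chain of right families the ideals $J$ ascend, so they are eventually constant. From then on the families can differ only in a fixed finite set of coordinates, and each of these stabilises because $C$ is noetherian. Lemma \ref{dictionary} gives (3).

$(3)\Rightarrow(2)$. Suppose that a prime $P$ contains distinct $Q_1,Q_2,\ldots\in\Orb$. Then $\Orb$ is infinite, so $I\neq0$; choose $0\neq x\in I$. For $n\geq1$ set
$$L^{(n)}_Q=\begin{cases}xC&\text{if }Q\in\{Q_1,\dots,Q_n\},\\ xP&\text{otherwise.}\end{cases}$$
These are right families, since $QL^{(n)}_Q\subseteq xP\subseteq L^{(n)}_{Q'}\subseteq I$ for all $Q,Q'$. As $C$ is a domain, $xP\neq xC$, so they form a strictly ascending chain. By Lemma \ref{dictionary}, $R$ is not right noetherian.
\end{proof}

\subsection{Left noetherianity}

\begin{theorem}\label{left}
Assume Notation \ref{Not}. The following are equivalent:
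\begin{enumerate}
\item for each prime $P$, we have $\Tor_1(C/I^h,C/P)=0$ for almost all $h\in H$;
\item for each ideal $J\lhd C$, we have $Q\cap J=QJ$ for almost all $Q\in\Orb$;
\item $R$ is left noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. By (F3), the equality in (2) says that $\Tor_1(C/Q,C/J)=0$. By (F2), it suffices to require (2) for prime $J$. Now apply Lemma \ref{complement} to the relation $\Tor_1(C/Q,C/P)\neq0$.

$(2)\Rightarrow(3)$. Given a left family $(L_Q)$, put $J=\sum_QL_Q$. Then
$$QJ\subseteq L_Q\subseteq Q\cap J\qquad\text{for all }Q\neq I.$$
By (2), $L_Q=QJ$ for all $Q$ outside a finite set which depends only on $J$. Along an ascending chain of left families, first $J$ stabilises and then the finitely many exceptional coordinates do. Lemma \ref{dictionary} gives (3).

$(3)\Rightarrow(2)$. Suppose that $Q_i\cap J\neq Q_iJ$ for distinct $Q_1,Q_2,\ldots\in\Orb$, and set
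$$L^{(n)}_Q=\begin{cases}Q\cap J&\text{if }Q\in\{Q_1,\dots,Q_n\},\\ QJ&\text{otherwise.}\end{cases}$$
These are left families, since $Q'L^{(n)}_Q\subseteq Q'J\subseteq L^{(n)}_{Q'}\subseteq Q'$ for all $Q,Q'$. They form a strictly ascending chain, so $R$ is not left noetherian.
\end{proof}

\subsection{Critical transversality}
It remains to pass from $\Tor_1$ to all the higher $\Tor$ modules. Any one of them is handled by taking syzygies, as in \cite[Lemma 4.10]{Rey}; the difficulty is to find one finite exceptional set which serves for all of them. We use the Koszul complex as a bounded substitute for a free resolution of $C/P$. This is a familiar device (see, for instance, \cite{DGI}), and the use of Koszul complexes to propagate the vanishing of $\Tor$ goes back at least to Auslander \cite{Aus}. We do not know a reference for the following statement, which involves no group action.

\begin{proposition}\label{koszul}
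Let $\{M_\lambda\}_{\lambda\in\Lambda}$ be modules over a commutative noetherian ring $C$. Suppose that, for each prime $P$, we have $\Tor_1(M_\lambda,C/P)=0$ for almost all $\lambda$. Then, for each finitely generated $C$-module $N$, almost all $\lambda$ satisfy
$$\Tor_j(M_\lambda,N)=0\quad\text{for every }j\geq1.$$
\end{proposition}

\begin{proof}
By (F2), the hypothesis holds with any finitely generated module in place of $C/P$. Applying it to the syzygies of $C/P$, we see that for each prime $P$ and each \emph{fixed} $j\geq1$,
\begin{equation}\label{fixedj}
\Tor_j(M_\lambda,C/P)=0\quad\text{for almost all }\lambda.
\end{equation}

By (F2) again, it suffices to prove the proposition for $N=C/P$ with $P$ prime. By noetherian induction we may assume it for $C/P'$ whenever $P'\supsetneq P$ is prime. Let $F$ be the Koszul complex on $r\geq 1$ generators of $P$, and fix prime filtrations of $H_1(F),\dots,H_r(F)$. By (F4), each factor is either $C/P$ or one of finitely many modules $C/P_1,\dots,C/P_s$ with $P_i\supsetneq P$. By the inductive assumption and \eqref{fixedj}, for almost all $\lambda$ the module $M=M_\lambda$ satisfies
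\begin{enumerate}
\item[(a)] $\Tor_j(M,C/P_i)=0$ for all $j\geq1$ and $1\leq i\leq s$;
\item[(b)] $\Tor_j(M,C/P)=0$ for $1\leq j\leq r+1$.
\end{enumerate}
We show that (a) and (b) force $\Tor_n(M,C/P)=0$ for all $n\geq1$.

Let $n\geq r+2$, and assume inductively that $\Tor_j(M,C/P)=0$ for $1\leq j<n$. Together with (a) and (F2), this gives
\begin{equation}\label{homology}
\Tor_j(M,H_q(F))=0\qquad\text{for }1\leq j<n\text{ and }1\leq q\leq r.
\end{equation}
Let $D_q\subseteq F_q$ be the module of boundaries and put $W_q=F_q/D_q$, so that $W_0=C/P$ and $W_r=F_r$. For $1\leq q\leq r$ there are exact sequences
\begin{gather*}
0\to H_q(F)\to W_q\to D_{q-1}\to0,\\
0\to D_{q-1}\to F_{q-1}\to W_{q-1}\to0.
\end{gather*}
Since $1\leq n-q-1<n$, we have $\Tor_{n-q-1}(M,H_q(F))=0$ by \eqref{homology}. As $F_{q-1}$ is free, the two long exact sequences yield
$$\Tor_{n-q}(M,W_q)\twoheadrightarrow\Tor_{n-q}(M,D_{q-1})\cong\Tor_{n-q+1}(M,W_{q-1}).$$
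Composing these surjections for $q=r,\dots,1$ exhibits $\Tor_n(M,C/P)$ as a quotient of $\Tor_{n-r}(M,F_r)=0$.
\end{proof}

\begin{theorem}\label{final}
In the setting of Notation \ref{Not}, the family $\{V(I^h)\}_{h\in H}$ is critically transverse if and only if $R$ is left noetherian.
\end{theorem}

\begin{proof}
Critical transversality clearly implies condition (1) of Theorem \ref{left}. The converse is Proposition \ref{koszul}, with $M_h=C/I^h$ and $N=C/J$.
\end{proof}

Theorems \ref{T1} and \ref{T2} are now proved.

\section{An example of infinite projective dimension}
Over a general noetherian domain, Theorem \ref{final} cannot be proved by bounding the projective dimension of $C/I$. We see this using a ring constructed by Hochster.

\begin{example}\label{cusps}
Let $\Bbbk$ be an algebraically closed field, let $A=\Bbbk[x_n^2,x_n^3\mid n\in\ZZ]$, and put $\mathfrak p_n=(x_n^2,x_n^3)A$. Let $C$ be the localisation of $A$ at the complement of $\bigcup_n\mathfrak p_n$. By \cite{Hoc}, $C$ is a one-dimensional noetherian domain whose maximal ideals are the $\mathfrak m_n=\mathfrak p_nC$, and no $C_{\mathfrak m_n}$ is regular.

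Let $G=\ZZ$ act by shifting the variables, and take $I=\mathfrak m_0$. The stabiliser is trivial and $\Orb=\{\mathfrak m_n\mid n\in\ZZ\}$. A non-zero ideal of $C$ is comaximal with almost all $\mathfrak m_n$, so the orbit is critically transverse. Each prime contains at most one $\mathfrak m_n$. Thus $\II_B(IB)$ is noetherian on both sides. However, $C/I$ has infinite projective dimension, since $C_I$ is not regular.
\end{example}

\section{More general groups}
The calculations in Section \ref{families} do not use that $G$ is abelian, except through Proposition \ref{graded}. Chin and Quinn \cite{CQ} proved that a right (left) graded-noetherian ring graded by a polycyclic-by-finite group is right (left) noetherian. With this in hand we obtain a version of \cite[Theorems 6.2 and 6.3]{Rey} in which the stabiliser need not have a complement.

\begin{theorem}
Let a polycyclic-by-finite group $G$ act on a commutative noetherian domain $C$, put $B=C\# G$, and let $\Orb$ be the orbit of a prime $I\lhd C$.
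\begin{enumerate}
\item $\II_B(IB)$ is right noetherian if and only if each prime of $C$ contains only finitely many members of $\Orb$.
\item $\II_B(IB)$ is left noetherian if and only if $\{V(Q)\}_{Q\in\Orb}$ is critically transverse.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{dictionary} holds with the theorem of Chin and Quinn in place of Proposition \ref{graded}. The proofs of $(2)\Leftrightarrow(3)$ in Theorems \ref{right} and \ref{left} involve the group only through that lemma, so they apply unchanged. On the left, conclude by (F3) and Proposition \ref{koszul}, applied to the modules $C/Q$ for $Q\in\Orb$.
\end{proof}

\end{document}
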